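\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{qu}[thm]{Question}
\newtheorem{letterthm}{Main Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newenvironment{pf}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\em Proof of #1. }}{\hfill $\square$\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sF}{{}^*\F}
\newcommand{\sZ}{{}^*\Z}
\newcommand{\D}{\mathcal{D}}

\title{Residually free 3-manifolds with non-toral boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Wilton's classification of 3-manifolds with residually free fundamental group to Euler characteristic $-1$, by classifying the limit groups of that Euler characteristic. For atoroidal unions of handlebodies along annuli, of any Euler characteristic, we define a convex set that decides virtual residual freeness unless the origin lies on its boundary. In particular, some hyperbolic graphs of free groups with cyclic edge groups, including 3-manifold groups, are not virtually residually free.
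\end{abstract}

A group is \emph{residually free} if each non-trivial element survives in a free quotient. A finitely generated group is a \emph{limit group} if each finite subset injects into a free quotient. Wilton \cite{W} determined the prime, compact 3-manifolds with incompressible toral boundary whose fundamental groups are residually free: they are all circle bundles. He left other boundaries open, and observed that the problem then runs into a question of Potyagailo and Sela, namely which cyclic amalgams of free groups are limit groups. There is an algorithm that recognizes limit groups when the word problem is solvable \cite{GW}, but it does not describe the manifolds.

Toral boundary means that $\chi(M)=0$. Our first theorem completes the classification for $\chi(M)\geq -1$, so it allows a boundary component of genus two. Call an orientable 3-manifold \emph{basic} if it is connected and is obtained by adding one 1-handle to a disjoint union of one or two manifolds, each $S^1\times D^2$ or $T^2\times I$. To \emph{attach a thickened torus} to $M$ is to glue on $T^2\times I$ along an incompressible annulus in its boundary, in such a way that the core of the annulus generates a maximal abelian subgroup of $\pi_1(M)$.

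\begin{letterthm}\label{A}
Let $M$ be a prime, compact 3-manifold with $\chi(M)\geq -1$. Then $\pi_1(M)$ is non-trivial and residually free if and only if $M$ is one of the following.
\begin{enumerate}
\item A product $\Sigma\times S^1$, where $\Sigma$ is any compact surface except a closed non-orientable one with $\chi(\Sigma)\geq -1$.
\item The non-trivial circle bundle with trivial monodromy over the projective plane, or over a closed non-orientable surface with $\chi<-1$.
\item The solid Klein bottle.
\item A manifold with $\chi(M)=-1$ whose fundamental group is an iterated extension of centralizers of the free group $F_2$.
\end{enumerate}
The orientable manifolds of type 4 are exactly those obtained from a basic manifold by successively attaching finitely many thickened tori.
\end{letterthm}

The case $\chi(M)=0$ is essentially Wilton's theorem. The new case rests on theorem \ref{chi}, which says that the limit groups of Euler characteristic $-1$ are precisely the iterated extensions of centralizers of $F_2$. The closest earlier results are the classification of limit groups with at most three generators \cite{FGMRS} and Louder's work on adjoining roots \cite{Lo}. Here the number of generators is unbounded.

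For $\chi(M)\leq -2$ we show that a residually free fundamental group must be a limit group, but we do not obtain a list. Limit groups have hierarchies over cyclic subgroups \cite{Se}, so one might hope that, up to finite covers, the right condition is that $M$ can be cut into balls along annuli and discs. In support of this, Wise proved that certain graphs of free groups with cyclic edge groups are virtually limit groups \cite{Wi18}. We show that the hope is false, and identify the obstruction. To a finite graph of finitely generated free groups with infinite cyclic edge groups we associate a compact convex set $\D$, the \emph{defect body} (definition \ref{body}).

\begin{letterthm}\label{B}
Let $G$ be the fundamental group of such a graph of groups, and suppose that $G$ is word-hyperbolic.
\begin{enumerate}
\item If $0$ is in the relative interior of $\D$ then $G$ is virtually a limit group.
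\item If $0\notin\D$ then $G$ is not virtually residually free.
\end{enumerate}
The second case occurs for an orientable 3-manifold made by gluing a solid torus to a handlebody along annuli.
\end{letterthm}

We do not decide the case in which $0$ lies on the relative boundary of $\D$.

Section \ref{groups} classifies the limit groups of Euler characteristic $-1$. Section \ref{manifolds} turns this into Main Theorem \ref{A}. Section \ref{general}, which can be read independently, proves Main Theorem \ref{B}.

\section{Limit groups}\label{groups}

\subsection{Background}

Fix a free group $\F$ of rank two, and write $Z_G(g)$ for a centralizer. An \emph{extension of centralizers} of $K$ is a group $K*_C(C\times\Z^n)$, where $C\neq 1$ is maximal abelian in $K$. We use the following known results.
\begin{itemize}
\item Limit groups are torsion-free and have finite classifying spaces. Their abelian subgroups are finitely generated. Their maximal abelian subgroups are malnormal, so commutation is transitive on non-trivial elements. Iterated extensions of centralizers of free groups are limit groups. See \cite{Se,CG}.
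\item A non-trivial limit group has $\chi\leq 0$, with equality if and only if it is abelian \cite{Ko}.
\item Every limit group embeds in an iterated extension of centralizers of a free group. A finitely generated subgroup of an ultrapower of $F_2$ that contains $F_2$ embeds in an iterated extension of centralizers of $F_2$, by a map that is the identity on $F_2$ (\cite{KM98}; see also \cite[Theorems B and C]{KM12}).
\end{itemize}

Let $\sF$ and $\sZ$ be the ultrapowers of $\F$ and $\Z$ for a non-principal ultrafilter on $\mathbb{N}$. The limit groups are the finitely generated subgroups of $\sF$, up to isomorphism \cite{CG}. Notions such as powers, reduced words, proper powers and bases are interpreted in almost every coordinate. Thus each non-trivial $g\in\sF$ is a power of a \emph{root} $w$ that is not a proper power, and its centralizer is the malnormal subgroup $w^{\sZ}$.

A \emph{frame} is a pair of non-commuting elements $x=(x_n)$, $y=(y_n)$ of $\sF$. The ultraproduct $H=H(x,y)\leq\sF$ of the groups $\langle x_n,y_n\rangle$ is an ultrapower of $\langle x,y\rangle\cong F_2$. The root of an element in $H$ may be a proper power in $\sF$. This is controlled by the next lemma, whose first part is due to Baumslag and Steinberg \cite{BS}.

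\begin{lem}\label{ranktwo}
Let $H\leq\F$ have rank two, and let $\langle r\rangle,\langle r'\rangle$ be maximal cyclic subgroups of $H$.
\begin{enumerate}
\item If $r$ is a proper power in $\F$ then $r$ is primitive in $H$.
\item If $\langle r\rangle$ and $\langle r'\rangle$ are not conjugate in $H$, but non-trivial powers of $r$ and $r'$ are conjugate in $\F$, then $r$ and an $H$-conjugate of $r'$ form a basis of $H$.
\end{enumerate}
\end{lem}
\begin{pf}
Let $\Gamma$ be the core graph of $H$ and $w$ the root of $r$ in $\F$. The closed elevations of $w$ to $\Gamma$ include $r$, and in the second case $r'$, up to orientation. Their total degree is therefore at least $2>-\chi(\Gamma)$. By the $W$-cycles theorem \cite[Theorem 2]{LW} (see also \cite{HeW}), this inequality implies that they traverse some edge $e$ at most once in total.

If $e$ separates then no elevation traverses it, and each side has rank one. Otherwise $\Gamma\smallsetminus e$ has rank one, and a loop traversing $e$ once completes its generator to a basis. In each case $H$ has a basis such that every closed elevation is conjugate to a basis element or its inverse. Both assertions follow.
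\end{pf}

\subsection{Amalgams with abelian groups}

Let $L$ be a limit group. An inclusion $K\leq K'$ of subgroups of $L$ is a \emph{step} if $K'=K*_CB$, with $B$ abelian and $C\neq 1$. We ignore steps with $B=C$. In any other step $C$ is maximal abelian in $K$, by transitivity of commutation, and hence malnormal. The step is \emph{split} if $C$ is a direct factor of $B$; a split step is an extension of centralizers. Its \emph{class} is the conjugacy class in $L$ of the centralizer of $B$. Classes of non-trivial elements and abelian subgroups are defined in the same way.

Let $g,g'\in K\smallsetminus 1$. In the Bass--Serre tree, $g$ fixes only the vertex $v$ of $K$ unless it is conjugate in $K$ into $C$. If $g\in C$ then it fixes exactly the star of the vertex of $B$. Two facts follow.
\begin{itemize}
\item[(a)] $Z_{K'}(g)=Z_K(g)$ unless $g$ is conjugate in $K$ into $C$, and $Z_{K'}(g)=B$ if $g\in C$.
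\item[(b)] If a $K'$-conjugate of $g$ commutes with $g'$ then so does a $K$-conjugate.
\end{itemize}
For (b), we may assume by symmetry that $g$ is not conjugate into $C$, since the claim is clear if both elements are. If $hgh^{-1}$ commutes with $g'$ then $g'$ fixes $hv$ as well as $v$. If $hv\neq v$ then $g'$ fixes an edge at $hv$, and so $hgh^{-1}$ does too, which is false. Hence $h\in K$. By induction, (b) also holds along any finite chain of steps.

The next lemma is the familiar principle that centralizers can be extended in any order (compare \cite{MR}).

\begin{lem}\label{exchange}
Given a chain of steps from $K$ to $L$ and $g\in K\smallsetminus 1$, there is a chain that begins with $K\leq K*_{Z_K(g)}Z_L(g)$ and continues with those original steps that are not in the class of $g$. If the original steps in the class of $g$ are split then so is the new first step.
\end{lem}
\begin{pf}
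Consider a step $K_j\leq K_j*_CB$ in the class of $g$. By (b), after conjugating $B$ by an element of $K_j$ we have $C=Z_{K_j}(g)$. By (a), the centralizer of $g$ changes only at such steps. So the first of them amalgamates along $Z_K(g)$, each later one amalgamates along the group $B$ of the one before, and the last has $B=Z_L(g)$. Performing them first does not change the presentation of $L$, and they compose to a single step.
\end{pf}

\subsection{Framed subgroups}

\begin{defn}
Let $(x,y)$ be a frame and $H=H(x,y)$. A \emph{framing} of $G\leq H$ over $(x,y)$ is a sequence $P,Q,B_1,\ldots,B_k$ of non-trivial, finitely generated abelian subgroups that generate $G$, such that $P\leq x^{\sZ}$, $Q\leq y^{\sZ}$, and each $B_i$ meets
\[
G_{i-1}=\langle P,Q,B_1,\ldots,B_{i-1}\rangle
\]
non-trivially. It is \emph{reduced} if the centralizers in $H$ of its terms are pairwise non-conjugate in $H$. A subgroup of $\sF$ is \emph{framed} if it has a framing over some frame.
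\end{defn}

\begin{lem}\label{structure}
Any framing can be replaced by a reduced one over the same frame. For a reduced framing of $G$ the following hold.
\begin{enumerate}
\item $G_0=P*Q$, each $G_{i-1}\leq G_i$ is a split step, and $P$ and $Q$ are maximal abelian in $G$.
\item If $g,g'\in G\smallsetminus 1$ and an $H$-conjugate of $g$ commutes with $g'$ then so does a $G$-conjugate.
\end{enumerate}
\end{lem}
\begin{pf}
Suppose first that the framing is reduced, and let $h\in H$ be arbitrary. Embed $\langle G,x,y,h\rangle$ in an iterated extension of centralizers $L$ of $\langle x,y\rangle$, fixing $x$ and $y$. We claim that for each $i$ there is a chain of steps from $G_i$ to $L$ in which every non-split step is in the class of one of $P,Q,B_1,\ldots,B_i$.

Put $X=Z_L(x)$ and $Y=Z_L(y)$. Two applications of lemma \ref{exchange} give a chain of split steps from $X*Y$ to $L$. Preceding it by $P*Q\leq X*Q\leq X*Y$ proves the claim for $i=0$.

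Assume the claim for $i-1$, and take $g\neq 1$ in $B_i\cap G_{i-1}$. The class of $g$ is not that of an earlier term. Otherwise, by (b), a $G_{i-1}$-conjugate of $g$ would commute with that term, and the framing would not be reduced. So lemma \ref{exchange} provides a chain that begins with the split step $G_{i-1}*_CZ_L(g)$, where $C=Z_{G_{i-1}}(g)$. This step factors as a split step to $G_{i-1}*_CCB_i=G_i$ followed by a step in the class of $B_i$. The claim is proved.

This gives assertion 1, using (a) for the maximality of $P$ and $Q$. Assertion 2 is (b) for the chain from $G$ to $L$, with $h$ chosen to be the conjugator.

Finally, we reduce an arbitrary framing by induction on $k$. Suppose that the framing of $G_{k-1}$ is reduced, but that an $H$-conjugate of $B_k$ commutes with an earlier term. By assertion 2, a $G_{k-1}$-conjugate does. Enlarge the earlier term by this conjugate and delete $B_k$.
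\end{pf}

\subsection{Changing the frame}

We shall run the Euclidean algorithm on a primitive element of $H$. There are two things to check: that it stops after finitely many moves, and that each move preserves the property of being framed.

Start with one of the eight ordered pairs $(x^{\pm1},y^{\pm1})$, $(y^{\pm1},x^{\pm1})$, and apply a sequence of moves
\[
\mathsf{L}:(u,v)\mapsto(u,uv),\qquad \mathsf{R}:(u,v)\mapsto(uv,v).
\]
The product of the resulting pair is a \emph{Christoffel word}. Its \emph{depth} is the number of maximal runs of equal moves in the sequence. Single letters also count as Christoffel words, of depth $0$. Every primitive element of $F_2$ is conjugate to a Christoffel word, and no proper non-empty prefix of a Christoffel word is also a suffix \cite{BLRS,KR}.

Two further properties come from the definition. Inversion preserves Christoffel words and their depth, as it merely interchanges $\mathsf{L}$ and $\mathsf{R}$. Also, the factors $u,v$ of a Christoffel word of depth $d$ are Christoffel words of depth at least $d-2$: one is obtained by deleting the last move, and the other by deleting the last run and the move before it, if there is one.

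In $H$ these notions are taken coordinatewise, so a depth is an element of $\sZ$. We call it \emph{finite} if it lies in $\Z$.

\begin{lem}\label{depth}
Let $G$ be framed over $(x,y)$. If the root in $H$ of $c\in G\smallsetminus 1$ is primitive then it is conjugate to a Christoffel word of finite depth.
\end{lem}
\begin{pf}
Let $\delta(g)$ be the largest depth of a Christoffel subword of the reduced word $g$, with $\delta(1)=0$. Then $\delta(g^{-1})=\delta(g)$. If a Christoffel word $uv$ is cut in two then $u$ or $v$ is left intact, so
\[
\delta(gh)\leq\max\{\delta(g),\delta(h)\}+2.
\]
Let $w$ be cyclically reduced and $N>0$. A subword of $w^N$ that is longer than $w$ has a proper prefix equal to a suffix, so is not a Christoffel word. Hence $\delta(w^N)\leq\delta(w^2)\leq\delta(w)+2$.

Write $g\neq 1$ as a reduced word $hw^dh^{-1}$, where $w$ is cyclically reduced and not a proper power. Every element of $Z_H(g)$ has the form $hw^Nh^{-1}$, and so has $\delta\leq\delta(g)+6$. Since $\delta$ vanishes on $P\cup Q$, it follows by induction on $i$ that $\delta$ is finite on $G_i$. For $g=c$, the Christoffel conjugate of $w$ is a subword of $w^2$, so its depth is at most $\delta(c)+2$.
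\end{pf}

A \emph{syllable} of an element of $H$ is a maximal subword that is a power of $x$ or of $y$.

\begin{lem}\label{syllables}
Take a reduced framing of $G$, and let $c\in G$ be an element not conjugate in $H$ into $x^{\sZ}$ or $y^{\sZ}$. Then all syllables of the cyclic word of the root of $c$ lie in $P\cup Q$.
\end{lem}
\begin{pf}
Let $S\subseteq H$ consist of the elements whose syllables all lie in $P\cup Q$. This is a subgroup, because multiplication cancels some syllables and then merges at most one pair.

Suppose that $g\in S$ is not conjugate into $x^{\sZ}$ or $y^{\sZ}$. Cyclic reduction by whole syllables gives $g=hwh^{-1}$, where $h,w\in S$ and $w$ begins and ends with powers of different letters. The root of $w$ is a prefix made of whole syllables of $w$. So its syllables lie in $P\cup Q$, and $Z_H(g)\subseteq S$. As the framing is reduced, this applies inductively to a non-trivial $g\in B_i\cap G_{i-1}$ and shows that $G\subseteq S$. Now take $g=c$.
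\end{pf}

\begin{lem}\label{reframe}
Let $G$ be framed over $(x,y)$, and suppose that the root in $H$ of $c\in G\smallsetminus 1$ is primitive. Then $G$ is framed over a frame $(x',y')$, with the same $H$, such that $c$ is conjugate in $G$ into $x'^{\,\sZ}$. If the roots of $c$ and of $c'\in G$ are conjugate to the two elements of a basis of $H$, we can also arrange that $c'$ is conjugate in $G$ into $y'^{\,\sZ}$.
\end{lem}
\begin{pf}
We may invert or interchange $x$ and $y$ at will. Moreover, if $x^N\in P$ and $y\in Q$ then
\[
P,\ \langle x^Ny\rangle,\ Q,\ B_1,\ldots,B_k
\]
is a framing of $G$ over $(x,x^Ny)$. Symmetrically, if $x\in P$ and $y^N\in Q$ then we may pass to $(xy^N,y)$. We reduce the framing after each such change.

By lemma \ref{depth}, we may assume that the root of $c$ is conjugate to a Christoffel word $r$ for the pair $(x,y)$, of finite depth $d$. Suppose that $d\geq 2$, and that the sequence of moves begins with $\mathsf{L}^N\mathsf{R}$; the other case is symmetric. Then $r$ is a product of blocks $x^Ny$ and $x^{N+1}y$, and both occur. By lemma \ref{syllables}, $x^N\in P$ and $y\in Q$. Over the frame $(x,x^Ny)$ the word $r$ has depth $d-1$.

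After finitely many changes, then, $r$ is a letter or has the form $x^Ny$ or $xy^N$. In the latter cases lemma \ref{syllables} allows one more change, which makes $r$ a letter. So we may assume that $r=x$.

In the situation of the last sentence of the lemma, the root of $c'$ is now conjugate to $(x^Ny)^{\pm1}$ for some $N$, since the elements that complete $x$ to a basis are the $x^iy^{\pm1}x^j$. If $N\neq0$ then lemma \ref{syllables} lets us pass to $(x,x^Ny)$. Finally, the conjugators can be taken in $G$ by lemma \ref{structure}.
\end{pf}

\subsection{Euler characteristic $-1$}

\begin{prop}\label{key}
Let $K\leq\sF$ be framed, and let $t\in\sF$ conjugate $c\in K\smallsetminus 1$ to $c'=tct^{-1}\in K$. Then $\langle K,t\rangle$ is framed. Moreover, one of the following holds.
\begin{enumerate}
\item Some element of $tK$ commutes with $c'$.
\item $K$ has a reduced framing in which $c$ and $c'$ are conjugate in $K$ into $P$ and $Q$ respectively.
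\end{enumerate}
\end{prop}
\begin{pf}
Let $K$ be framed over $(x,y)$. Suppose first that an $H$-conjugate of $c$ commutes with $c'$. By lemma \ref{structure}, so does $kck^{-1}$ for some $k\in K$. By malnormality, $s=tk^{-1}$ commutes with $c'$, which is alternative 1.

If $s\in H$, append $\langle c',s\rangle$ to the framing. If $s\notin H$ then the root of $c'$ in $H$ is a proper power in $\sF$, and so is primitive by lemma \ref{ranktwo}. By lemma \ref{reframe}, after changing the frame and conjugating $c'$ and $s$ by an element of $K$, we have $c'\in x^{\sZ}$. Let $w$ be the root of $x$ in $\sF$. The framing of $K$ is also a framing over $(w,y)$, and $s\in H(w,y)$. So again we can append $\langle c',s\rangle$.

Now suppose that no $H$-conjugate of $c$ commutes with $c'$. By lemma \ref{ranktwo}, their roots in $H$ are conjugate to the two elements of a basis. Lemmas \ref{reframe} and \ref{structure} give alternative 2. Multiplying $t$ on both sides by elements of $K$, we may assume that $c\in P$ and $c'\in Q$. Let $w$ be the root of $x$ in $\sF$. Then $y\in tw^{\sZ}t^{-1}$, so $(w,t)$ is a frame and $H(x,y)\leq H(w,t)$. The sequence $P,\langle t\rangle,Q,B_1,\ldots,B_k$ is a framing of $\langle K,t\rangle$ over $(w,t)$.
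\end{pf}

\begin{thm}\label{chi}
Every finitely generated $G\leq\sF$ with $\chi(G)=-1$ is framed. Consequently, a group is a limit group of Euler characteristic $-1$ if and only if it is an iterated extension of centralizers of $F_2$.
\end{thm}
\begin{pf}
If $G$ is a non-trivial free product $P*Q$ then $\chi(P)+\chi(Q)=0$. So $P$ and $Q$ are abelian, and they form a framing over their roots.

In general we induct on the least $n$ such that $G$ embeds in a group obtained from a free group by $n$ extensions of centralizers. We may assume that $G$ is freely indecomposable, so that $n>0$. The last extension splits $G$ as a finite graph of groups whose edge groups are non-trivial, finitely generated and abelian. The vertex groups are therefore finitely generated, and their Euler characteristics add up to $-1$. So all are abelian except one, $R$, and $\chi(R)=-1$. By induction $R$ is framed.

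Starting from $R$, adjoin the generators of the other vertex groups, working outwards along a maximal tree, and then adjoin the stable letters. Each new element conjugates a non-trivial element of the current subgroup back into that subgroup. By proposition \ref{key}, $G$ is framed.

Since $P*Q$ is an iterated extension of centralizers of $F_2$, so is $G$, by lemma \ref{structure}. Conversely, an extension of centralizers does not change the Euler characteristic.
\end{pf}

\section{3-manifolds}\label{manifolds}

\subsection{Reduction to limit groups}

We refer to \cite{He} for standard 3-manifold topology. Let $M$ be prime and compact, and suppose that $G=\pi_1(M)$ is non-trivial and residually free. As $G$ is torsion-free, $M$ contains no two-sided projective plane. So $M$ is a sphere bundle over the circle or is aspherical. In either case $\chi(M)=\frac12\chi(\partial M)\leq 0$.

The next proposition, which holds for boundary of any genus, adapts an argument of Bridson recorded in \cite{W}.

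\begin{prop}\label{limit}
If $\chi(M)<0$ then $G$ is a limit group.
\end{prop}
\begin{pf}
By \cite{BMR}, $G$ embeds in a direct product $L_1\times\cdots\times L_k$ of limit groups. Take $k$ minimal and suppose that $k\geq 2$. The normal subgroups $N_i=G\cap L_i$ are then non-trivial.

Two elements of a residually free group commute or freely generate $F_2$. So if $N_1$ and $N_2$ are both non-abelian then $G$ contains $F_2\times F_2$, contrary to the coherence of 3-manifold groups \cite{Sc}. If $N_i$ is abelian then each of its elements commutes with all of its own conjugates, and hence is central. But a finite aspherical complex whose fundamental group has non-trivial centre has Euler characteristic zero \cite{Go}. Therefore $k=1$.
\end{pf}

\subsection{Boundary of genus two}

In this subsection $M$ is compact, orientable and irreducible, $\chi(M)=-1$, and $G=\pi_1(M)$ is a limit group, regarded as a subgroup of $\sF$. Since $G$ has cohomological dimension at most two, it contains no $\Z^3$. So in every non-trivial split step, $C\cong\Z$ and $B\cong\Z^2$.

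Note also that a compact, orientable, irreducible manifold with non-empty toral boundary, whose fundamental group is a limit group, has abelian fundamental group. It is therefore $S^1\times D^2$ or $T^2\times I$. In particular, an incompressible torus in $M$ that separates is parallel to the boundary.

\begin{lem}\label{peripheral}
If $\partial M$ is incompressible then there is a torus $T\subseteq\partial M$ such that $G=G'*_C\pi_1(T)$, where $C\cong\Z$ is a direct factor of $\pi_1(T)$.
\end{lem}
\begin{pf}
The group $G$ is framed and freely indecomposable, so it has a last non-trivial step $G=G'*_CB$. Here $B\cong\Z^2$ is maximal abelian. Suppose that every incompressible torus in $M$ is boundary parallel. As $M$ is not Seifert-fibred, the Torus Theorem \cite{JS} shows that $B$ is the group of a boundary torus, and we are done.

Otherwise there is a non-separating incompressible torus $S$. Cut along it to obtain $M'$, and put $K=\pi_1(M')$. Then $G$ is an HNN-extension of $K$ in which the stable letter $t$ conjugates one boundary subgroup $A_1$ to another, $A_2$. By theorem \ref{chi}, $K$ is framed. Apply proposition \ref{key} to a non-trivial $c\in A_1$. An element of $tK$ commuting with $c'$ would generate $\Z^3$ together with $A_2$. So alternative 2 holds, and $K$ has a reduced framing with $A_1$ and $A_2$ conjugate into $P$ and $Q$. In particular, $K$ is generated by subgroups isomorphic to $\Z^2$.

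We claim that $M'$ contains no non-separating incompressible torus $S'$. If it did, the dual homomorphism $K\to\Z$ would be non-zero on some subgroup $\Z^2$. This subgroup would contain an element $g$ with non-zero image, and a non-trivial element fixing the axis of $g$ in the tree dual to $S'$. By transitivity of commutation, $g$ would commute with a conjugate of $\pi_1(S')$, again giving $\Z^3$. This proves the claim, so every incompressible torus in $M'$ is boundary parallel.

As $\partial M'$ is incompressible, $K$ is freely indecomposable, and the framing has a last non-trivial step $K=K'*_CB$. As before, $B$ is the group of a boundary torus $T$ of $M'$. Since the framing is reduced, $T$ is not a copy of $S$, so $T\subseteq\partial M$. Finally, $A_1$ and $A_2$ are conjugate into $K'$, so $G=G'*_CB$ for an HNN-extension $G'$ of $K'$.
\end{pf}

\begin{prop}\label{topology}
The manifold $M$ is obtained from a basic manifold by successively attaching thickened tori.
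\end{prop}
\begin{pf}
Suppose that $\partial M$ is compressible. Cutting along a compressing disc leaves one or two irreducible pieces. Neither is a ball, and their Euler characteristics add up to zero. So each is $S^1\times D^2$ or $T^2\times I$, and $M$ is basic.

Otherwise, take $T$ as in lemma \ref{peripheral} and write $\pi_1(T)=C\times\langle t\rangle$. Then $G$ is an HNN-extension of $G'$ over $C$ with stable letter $t$. By the usual transversality argument, the homomorphism $G\to\Z$ that counts $t$ is dual to a two-sided incompressible surface whose components have fundamental groups conjugate into $C$. Discarding spheres, these components are discs and annuli. The homomorphism maps $\pi_1(T)$ onto $\Z$, so the surface has an odd number of essential boundary curves on $T$. None of them bounds a disc. Hence some annulus $A$ has exactly one boundary curve on $T$.

A regular neighbourhood of $T\cup A$ is a copy of $T^2\times I$, and its frontier is a single incompressible annulus. The complementary manifold $M_1$ satisfies the hypotheses of this subsection and has one boundary component fewer than $M$. By transitivity of commutation, the core of the frontier generates a maximal abelian subgroup of $\pi_1(M_1)$. So $M$ is obtained from $M_1$ by attaching a thickened torus, and we conclude by induction.
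\end{pf}

\subsection{Conclusion}

\begin{pfof}{Main Theorem \ref{A}}
Manifolds of types 1--3 have residually free fundamental groups by \cite{W}, and those of type 4 do by theorem \ref{chi}.

Conversely, let $\pi_1(M)$ be non-trivial and residually free. If $\chi(M)=0$ then $\partial M$ consists of tori and Klein bottles. If it is compressible then $M$ is a solid torus or a solid Klein bottle. If it is incompressible then it is toral, as the Klein bottle group is not residually free, and $M$ is of type 1 or 2 by \cite{W}. If $\chi(M)=-1$ then $M$ is of type 4 by proposition \ref{limit} and theorem \ref{chi}.

Proposition \ref{topology} shows that orientable manifolds of type 4 have the stated form. In the other direction, a basic manifold has fundamental group $\Z^m*\Z^n$ with $m,n\in\{1,2\}$. Attaching a thickened torus preserves irreducibility and Euler characteristic, and extends a centralizer.
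\end{pfof}

A non-trivial free product of finitely generated groups is residually free if and only if the factors are limit groups \cite{Ba}. A limit group with non-trivial centre is abelian. We can therefore drop the assumption that $M$ is prime.

\begin{cor}
Let $M$ be a connected sum of two or more prime, compact 3-manifolds, each with $\chi\geq-1$ and non-trivial fundamental group. Then $\pi_1(M)$ is residually free if and only if each summand either is of type 4, or is of type 1, 2 or 3 and has abelian fundamental group.
\end{cor}

\section{More general boundary}\label{general}

\subsection{Walls and defects}

Let $F$ be a non-trivial, finitely generated free group. Fix a free, minimal action of $F$ on a simplicial tree $X$, and let $|g|$ denote translation length in $X$. A \emph{wall} is a non-empty, proper, clopen subset $U\subseteq\partial F$. Its \emph{size} $\|U\|$ is the least number of edges of $X$ whose removal separates $U$ from its complement. For $g\neq 1$, let $\iota(g,U)$ be the number of cosets $h\langle g\rangle$ for which exactly one end of the line $h\cdot\mathrm{Axis}(g)$ lies in $U$. Each edge of $X$ is on the lines of at most $|g|$ cosets, so
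\begin{equation}\label{upper}
\iota(g,U)\leq|g|\,\|U\|.
\end{equation}
Counts of this kind are used in \cite{CM,HsW}.

Now let $G$ be the fundamental group of a finite graph of such groups $F_v$, with edge set $E$ and infinite cyclic edge groups. Orient each edge $e$, and let $c_e^+$ and $c_e^-$ be the images of a generator of its group at the two ends.

\begin{defn}\label{body}
The \emph{defect} of a wall $U\subseteq\partial F_v$ is the vector $d(U)\in\Z^E$ with coordinates
\[
d(U)_e=\iota(c_e^+,U)-\iota(c_e^-,U),
\]
where a term is zero if that end of $e$ is not at $v$. The \emph{defect body} $\D\subseteq\R^E$ is the closed convex hull of the vectors $d(U)/\|U\|$, over all vertices and all walls.
\end{defn}

Let $F'\leq F_v$ have finite index. Each double coset $F'h\langle g\rangle$ gives an \emph{elevation} $hg^Dh^{-1}\in F'$ of $g$, where the degree $D>0$ is minimal. For a translation length function $\ell$ on $F'$, let $\ell[g]$ be the sum of the lengths of the elevations of $g$. Define $d(\ell)_e=\ell[c_e^+]-\ell[c_e^-]$, with the same convention as above.

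Suppose that $\ell$ comes from a free, minimal action of $F'$ on a metric simplicial tree. Each edge $\epsilon$, of length $|\epsilon|$, determines a wall $U_\epsilon$. Consider the pairs consisting of a coset $h\langle g\rangle$ and an edge on the corresponding axis. Counting $F'$-orbits of such pairs in two ways gives
\begin{equation}\label{count}
\ell[g]=\sum_\epsilon|\epsilon|\,\iota(g,U_\epsilon),\qquad d(\ell)=\sum_\epsilon|\epsilon|\,d(U_\epsilon),
\end{equation}
where $\epsilon$ runs over representatives of the orbits of edges.

\subsection{The obstruction}

\begin{prop}\label{no}
If $G$ is hyperbolic and $0\notin\D$ then $G$ is not virtually residually free.
\end{prop}
\begin{pf}
Choose a linear functional $\lambda$ with $\lambda(d(U))\geq\|U\|$ for every wall. If $F'\leq F_v$ has finite index and $\ell$ comes from a free simplicial action of $F'$ then, by (\ref{upper}) and (\ref{count}),
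\begin{equation}\label{bound}
\ell(g)\leq\ell[g]\leq|g|\,\lambda(d(\ell))\qquad\text{for all }g\in F'\smallsetminus 1.
\end{equation}
An action on an $\R$-tree is \emph{very small} if arc stabilizers are trivial or maximal cyclic and tripod stabilizers are trivial. The length function of such an action of a free group is a pointwise limit of length functions of free simplicial actions \cite{BFo,Ho}. So (\ref{bound}) holds for very small actions too.

Suppose that a finite-index subgroup $N$, which we may take to be normal, is residually free. As it contains no $\F\times\Z$, it is a limit group \cite{Ba}. Choose homomorphisms $\phi_n:N\to\F$ that are eventually injective on each finite set. Let $N_1,\ldots,N_m$ be the vertex groups of the induced splitting of $N$, each identified by conjugation with some $N\cap F_v$. Through $\phi_n$, the group $N_j$ acts on the Cayley tree of $\F$, with length function $\ell_{n,j}$. Each edge of the splitting of $N$ contributes equal lengths at its two ends, so
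\[
\sum_jd(\ell_{n,j})=0.
\]

Fix finite generating sets for the $N_j$. Let $\mu_{n,j}$ be the minimum, over points of the tree, of the largest displacement by a generator of $N_j$, and put $\mu_n=\max_j\mu_{n,j}$. After passing to a subsequence, each $\ell_{n,j}/\mu_n$ converges to a function $\ell_j$. This is zero if $\mu_{n,j}/\mu_n\to0$. Otherwise it is the length function of an action on an $\R$-tree with no global fixed point, so at least one $\ell_j$ is non-zero.

These actions are very small. Indeed, arc stabilizers are abelian and tripod stabilizers are trivial by \cite[Lemma 1.3]{Se}. Point stabilizers are closed under roots, because an element of $\F$ moves no point further than its non-zero powers do.

By (\ref{bound}), every $\lambda(d(\ell_j))$ is non-negative and one of them is positive. But their sum is zero, a contradiction.
\end{pf}

\subsection{Balancing lengths}

A linear relation between defects only balances lengths on average. To build a cover we need to control every elevation individually. We do this by inserting translates of the given walls into $X$ at a sparse set of sites, which is spread perfectly evenly along every relevant axis.

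\begin{lem}\label{even}
Let $g_1,\ldots,g_m\in F\smallsetminus 1$ and let $U_1,\ldots,U_k$ be walls. There are a finite-index normal subgroup $F'\leq F$ and rational numbers $a_i$ with the following property. For any positive rationals $t_1,\ldots,t_k$, the group $F'$ acts freely on a simplicial tree with rational edge lengths, so that every element $hg_i^Dh^{-1}\in F'$, with $h\in F$ and $D>0$, has translation length
\[
D\Big(a_i+\sum_jt_j\,\iota(g_i,U_j)\Big).
\]
\end{lem}
\begin{pf}
Choose finite subtrees $Y_j\subseteq X$ such that, for each component of $X\smallsetminus Y_j$, either all or none of its ends lie in $U_j$. Translating $U_j$ does not change $\iota(\,\cdot\,,U_j)$, so we may assume that the $Y_j$ are disjoint. Let $Y$ be their union, and let $\Omega$ be the finite set of $h\neq1$ such that $hY$ meets $Y$.

By Marshall Hall's Theorem \cite{Ha}, there is a finite-index normal subgroup $F_0$, disjoint from $\Omega$, in which all elevations of all the $g_i$ have non-zero homology class. Let $\Gamma$ be the corresponding cover of a rose for $F$. These elevations, and the paths in $\Gamma$ labelled by elements of $\Omega$, give finitely many non-zero 1-chains. Choose an integral 1-cochain that vanishes on none of them, and a prime $p$ that divides none of the values.

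For $h\in F$, let $f(h)\in\Z/p$ be the value of the cochain on the path labelled $h$ from the base vertex. Then $f(\sigma h)=f(\sigma)+f(h)$ for $\sigma\in F_0$. Let $F'$ be the normal core in $F$ of $\ker f|_{F_0}$, and put $S=f^{-1}(0)$. The set $S$ is invariant under left multiplication by $F'$, and it has two further properties.

First, $f(sh)\neq f(s)$ for $h\in\Omega$. So the subtrees $sY_j$, with $s\in S$, are pairwise disjoint.

Second, let $g=g_i$ and $\gamma=hg^Dh^{-1}\in F'$. For any $h'\in F$, exactly $D/p$ of the residues $n$ modulo $D$ satisfy $hg^nh'\in S$. To see this, let $q$ be the order of $g$ in $F/F_0$. Increasing $n$ by $q$ adds the non-zero constant $f(hg^qh^{-1})$ to $f(hg^nh')$, and $pq$ divides $D$ because $f(\gamma)=0$.

Now modify $X$. Collapse each $sY_j$ to a vertex. Then expand that vertex to an edge of length $pt_j$, which separates the directions leading to $sU_j$ from the others. The old edges keep length $1$. The group $F'$ acts freely on the new tree, and the axis of $\gamma$ is the image of the line $h\cdot\mathrm{Axis}(g)$.

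This line meets $sY_j$ exactly when $s=hg^nh_0^{-1}$, where $h_0\langle g\rangle$ is one of the finitely many cosets whose line meets $Y_j$. By the second property, each such coset accounts for exactly $D/p$ sites in one period of $\gamma$. Let $b_i$ be the total number of edges in which the lines of these cosets meet the $Y_j$. In one period, the axis loses $Db_i/p$ old edges and gains $D\,\iota(g,U_j)/p$ edges of length $pt_j$ for each $j$. The formula follows, with $a_i=|g_i|-b_i/p$.
\end{pf}

The last paragraph of the next proof, which passes from matching lengths to a limit group, is in the spirit of \cite{Wi18}.

\begin{prop}\label{yes}
If $G$ is hyperbolic and $0$ lies in the relative interior of $\D$ then $G$ is virtually a limit group.
\end{prop}
\begin{pf}
Let $V$ be the linear span of the defects. By hypothesis there are finitely many walls $U_j$ such that every vector in $V$ is a combination of the $d(U_j)$ with non-negative coefficients. Applying this to $-\sum_j d(U_j)$ gives a relation with positive coefficients. So the coefficients can always be taken positive, and rational if the vector is rational.

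Apply lemma \ref{even} at each vertex $v$, to the elements $c_e^\pm$ and the walls $U_j$ at $v$. We obtain subgroups $F'_v$ acting on trees, so that each elevation of $c_e^\pm$ has length equal to its degree times a number $l_e^\pm$. Furthermore
\[
(l_e^+-l_e^-)_{e\in E}=\mathbf{a}+\sum_jt_j\,d(U_j),
\]
where $\mathbf{a}$ is rational and independent of the $t_j$. The degrees of the elevations of an element add up to $[F_v:F_v']$, so (\ref{count}) shows that the left-hand side lies in $V$. Hence $\mathbf{a}\in V$, and we can choose positive rationals $t_j$ so that $l_e^+=l_e^-$ for every $e$.

The group $G$ is subgroup separable \cite{Wi00}. So it has a finite-index normal subgroup $N$ such that $N\cap F_v\leq F_v'$ for every $v$, and such that, for every $e$, the intersection of $N$ with the maximal cyclic subgroup of $G$ containing $c_e^+$ lies in $\langle c_e^+\rangle$. In the induced splitting of $N$, the edge groups are maximal cyclic in $N$. The vertex groups act freely on our trees, and each edge group has the same translation length at its two ends. After rescaling and subdividing, $N$ is therefore the fundamental group of a compact, non-positively curved square complex. It is made of finite graphs, whose edges we call vertical, and of annuli attached along immersed loops.

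By Agol's theorem \cite{Ag}, this complex has a finite cover that is special in the sense of \cite{HaW}. In that cover hyperplanes are two-sided and do not directly self-osculate. Map the cover to a rose with one petal for each hyperplane dual to vertical edges, by collapsing the other edges. The absence of direct self-osculation says that this map immerses each vertex graph. We thus have a finite-index subgroup of $G$ with three properties: commutation is transitive; it splits with finitely generated vertex groups and non-trivial maximal abelian edge groups; and it has a homomorphism to a free group that is injective on every vertex group. Any such group is a limit group \cite[Section 4]{CG}.
\end{pf}

\subsection{Examples}

To apply proposition \ref{no} we need a lower bound to go with (\ref{upper}).

\begin{lem}\label{lower}
Let $X$ be the Cayley tree of $\langle a,b\rangle$, with a family of lines such that any two edges at a vertex lie on exactly one line. Let $n(U)$ be the number of lines that are \emph{cut} by a wall $U$, that is, have exactly one end in $U$. Then $\|U\|\leq19\,n(U)$.
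\end{lem}
\begin{pf}
Colour the ends of $X$ according to whether they lie in $U$. A direction at a vertex is \emph{pure} if all the ends beyond it have one colour. A vertex is \emph{good} if it has at least two pure directions and all its pure directions have the same colour. Give each good vertex that colour, and colour the other vertices arbitrarily. This extends the colouring of the ends, so it suffices to count the edges whose endpoints have different colours. Write $n=n(U)$.

Suppose that a vertex has two pure directions of different colours. The line through them is cut. If two vertices gave the same line in this way and there were a vertex between them, then a side branch at that vertex would have both colours. So there are at most $2n$ vertices of this kind.

Any other vertex that is not good has at least three impure directions. It is then a branch point of the finite forest formed by the edges that are impure in both directions. Each leaf of this forest is a vertex of the previous kind, so there are at most $2n$ branch points. In all, at most $16n$ edges meet a vertex that is not good.

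Finally, consider an edge between good vertices of different colours. It is impure in both directions, so each endpoint has at most one other impure direction. The three lines through the edge use distinct directions at each endpoint. One of them therefore leaves both endpoints in pure directions, and is cut. By the side branch argument again, a line arises in this way from at most three edges. This accounts for at most $3n$ further edges.
\end{pf}

The hypothesis holds for the translates of the axes of any set of words whose Whitehead graph is the complete graph on four vertices. Two such sets are $\{a^2b^2a^{-1}b^{-1}\}$ and $\{a,b,[a,b]\}$.

\begin{exa}
For $k\geq20$, the one-relator group
\[
\langle a,b,t\mid t(a^2b^2a^{-1}b^{-1})^kt^{-1}=a\rangle
\]
is hyperbolic, by the combination theorem \cite{BFc}. By (\ref{upper}) and lemma \ref{lower}, every wall has $d(U)\geq(k/19-1)\|U\|$, for a suitable orientation of the edge. So this group is not virtually residually free.
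\end{exa}

\begin{pfof}{Main Theorem \ref{B}}
The two numbered assertions are propositions \ref{yes} and \ref{no}. It remains to construct the manifold.

Regard $\langle a,b\rangle$ as the fundamental group of a one-holed torus. Let $\Sigma$ be the double cover in which $a$ lifts to two curves $\alpha_1,\alpha_2$ and $b$ has connected preimage $\beta$. It is a torus with two boundary curves $\partial_1,\partial_2$. Choose a simple closed curve $\gamma$, disjoint from $\beta$, so that $\beta\cup\gamma$ cuts $\Sigma$ into two pairs of pants, each containing one $\partial_i$. Place the $\alpha_i$ on the top of the handlebody $\Sigma\times I$, place $\beta$ and $\gamma$ on the bottom, and place the $\partial_i$ on the sides. These six curves are disjoint.

Let $|\gamma|$ be the cyclic length of $\gamma$ in $\langle a,b\rangle$, and let $k>114|\gamma|$ be prime. Intersection numbers, together with the relation $[\beta]=\pm[\gamma]\pm[\partial_1]$, show that none of the other five curves is a multiple of $\gamma$ in $H_1(\Sigma;\Z/k)\cong(\Z/k)^3$. So some homomorphism to $\Z/k$ kills $\gamma$ and none of the five. In the corresponding cyclic cover $W$ of $\Sigma\times I$, each of the five has one elevation and $\gamma$ has $k$.

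Form an orientable manifold $M$ by gluing a solid torus to $W$, identifying $k+5$ parallel longitudinal annuli with neighbourhoods of these curves. The curves generate pairwise non-conjugate maximal cyclic subgroups of $\pi_1(W)$, so $\pi_1(M)$ is hyperbolic \cite{BFc}.

Orient the edges of the resulting graph of groups towards $W$, and use the Cayley tree of $\langle a,b\rangle$ as the tree $X$ for $\pi_1(W)$. Let $\lambda$ be the sum of the five coordinates of the first kind, minus $6/k$ times the sum of the other $k$. A wall $U$ of the solid torus has size $1$, and $\lambda(d(U))=-5+6=1$.

Now let $U$ be a wall of $\pi_1(W)$. The five curves are exactly the elevations of $a$, $b$ and $[a,b]$, so the first sum is at least $\|U\|/19$ by lemma \ref{lower}. The second sum is at most $|\gamma|\,\|U\|$, by (\ref{upper}) applied in $\pi_1(\Sigma)$. Hence
\[
\lambda(d(U))\geq\Big(\frac1{19}-\frac{6|\gamma|}{k}\Big)\|U\|.
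\]
The constant is positive, and so $0\notin\D$.
\end{pfof}

A hierarchy of annuli and discs is therefore not enough to make a 3-manifold residually free, even virtually. Two questions remain.

\begin{qu}
Which prime, compact 3-manifolds with $\chi\leq-2$ have residually free fundamental group?
\end{qu}

Euler characteristic $-2$ already includes amalgams $F_2*_{u=v}F_2$, the first case of the question of Potyagailo and Sela.

\begin{qu}
If $0$ lies on the relative boundary of $\D$, when is $G$ virtually a limit group?
\end{qu}

\begin{thebibliography}{99}\small
\bibitem{Ag} I. Agol, The virtual Haken conjecture (with an appendix by Agol, Groves and Manning), \emph{Doc. Math.} 18 (2013).
\bibitem{Ba} B. Baumslag, Residually free groups, \emph{Proc. London Math. Soc.} 17 (1967).
\bibitem{BMR} G. Baumslag, A. Myasnikov and V. Remeslennikov, Algebraic geometry over groups I, \emph{J. Algebra} 219 (1999).
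\bibitem{BS} G. Baumslag and A. Steinberg, Residual nilpotence and relations in free groups, \emph{Bull. Amer. Math. Soc.} 70 (1964).
\bibitem{BLRS} J. Berstel, A. Lauve, C. Reutenauer and F. Saliola, \emph{Combinatorics on words: Christoffel words and repetitions in words}, CRM Monograph Series 27.
\bibitem{BFc} M. Bestvina and M. Feighn, A combination theorem for negatively curved groups, \emph{J. Differential Geom.} 35 (1992); addendum and correction, 43 (1996).
\bibitem{BFo} M. Bestvina and M. Feighn, Outer limits, preprint (1994).
\bibitem{CM} C. Cashen and N. Macura, Line patterns in free groups, \emph{Geom. Topol.} 15 (2011).
\bibitem{CG} C. Champetier and V. Guirardel, Limit groups as limits of free groups, \emph{Israel J. Math.} 146 (2005).
\bibitem{FGMRS} B. Fine, A. Gaglione, A. Myasnikov, V. Remeslennikov and D. Spellman, A classification of fully residually free groups of rank three or less, \emph{J. Algebra} 200 (1998).
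\bibitem{Go} D. Gottlieb, A certain subgroup of the fundamental group, \emph{Amer. J. Math.} 87 (1965).
\bibitem{GW} D. Groves and H. Wilton, Enumerating limit groups, \emph{Groups Geom. Dyn.} 3 (2009).
\bibitem{HaW} F. Haglund and D. Wise, Special cube complexes, \emph{Geom. Funct. Anal.} 17 (2008).
\bibitem{Ha} M. Hall, Jr., Coset representations in free groups, \emph{Trans. Amer. Math. Soc.} 67 (1949).
\bibitem{HeW} J. Helfer and D. Wise, Counting cycles in labeled graphs: the nonpositive immersion property for one-relator groups, \emph{Int. Math. Res. Not.} (2016).
\bibitem{He} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86 (1976).
\bibitem{Ho} C. Horbez, The boundary of the outer space of a free product, \emph{Israel J. Math.} 221 (2017).
\bibitem{HsW} T. Hsu and D. Wise, Cubulating graphs of free groups with cyclic edge groups, \emph{Amer. J. Math.} 132 (2010).
\bibitem{JS} W. Jaco and P. Shalen, Seifert fibered spaces in 3-manifolds, \emph{Mem. Amer. Math. Soc.} 21 (1979).
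\bibitem{KR} C. Kassel and C. Reutenauer, Sturmian morphisms, the braid group $B_4$, Christoffel words and bases of $F_2$, \emph{Ann. Mat. Pura Appl.} 186 (2007).
\bibitem{KM98} O. Kharlampovich and A. Myasnikov, Irreducible affine varieties over a free group II, \emph{J. Algebra} 200 (1998).
\bibitem{KM12} O. Kharlampovich and A. Myasnikov, Limits of relatively hyperbolic groups and Lyndon's completions, \emph{J. Eur. Math. Soc.} 14 (2012); arXiv:0904.2423.
\bibitem{Ko} D. Kochloukova, On subdirect products of type $FP_m$ of limit groups, \emph{J. Group Theory} 13 (2010).
\bibitem{Lo} L. Louder, Krull dimension for limit groups IV: adjoining roots, arXiv:0812.1816.
\bibitem{LW} L. Louder and H. Wilton, Stackings and the $W$-cycles conjecture, \emph{Canad. Math. Bull.} 60 (2017); arXiv:1410.2540.
\bibitem{MR} A. Myasnikov and V. Remeslennikov, Exponential groups 2: extensions of centralizers and tensor completion of CSA-groups, \emph{Internat. J. Algebra Comput.} 6 (1996).
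\bibitem{Sc} G. P. Scott, Finitely generated 3-manifold groups are finitely presented, \emph{J. London Math. Soc.} 6 (1973).
\bibitem{Se} Z. Sela, Diophantine geometry over groups I: Makanin--Razborov diagrams, \emph{Publ. Math. IH\'ES} 93 (2001).
\bibitem{W} H. Wilton, Residually free 3-manifolds, \emph{Algebr. Geom. Topol.} 8 (2008).
\bibitem{Wi00} D. Wise, Subgroup separability of graphs of free groups with cyclic edge groups, \emph{Q. J. Math.} 51 (2000).
\bibitem{Wi18} D. Wise, Some virtual limit groups, \emph{Groups Geom. Dyn.} 12 (2018), 1265--1272.
\end{thebibliography}

\end{document}
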